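\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main~Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Nil}{\widetilde{\mathrm{Nil}}_0}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Weierstrass preparation and the Novikov ring]
{Weierstrass preparation and the Whitehead group of the Novikov ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Pajitnov and Ranicki split the Whitehead group of a twisted Novikov ring
$A_\rho((z))$ into a class-torsion group, a group of Witt vectors and a
reduced nilpotent class group. We give a short proof by matrix algebra.
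Once it has been multiplied by a power of $z$ and suitably bordered, an
invertible matrix has a unique Weierstrass factorization
$(1-z^{-1}\nu)(z\phi)w$, with one factor for each summand. The proof uses
no chain complexes, no localization sequence and no splitting theorem for
polynomial rings.

\section*{Introduction}

We give an elementary and self-contained proof of the theorem of Pajitnov and
Ranicki \cite{PR} which computes $K_1$ of a twisted Novikov ring.

Fix an associative unital ring $A$ and an automorphism $\rho$ of $A$. Write
$$R~=~A_\rho[[z]]~\subseteq~S~=~A_\rho((z))~=~R[z^{-1}]$$
for the rings of formal power series and formal Laurent series over $A$,
multiplied by the rule $az=z\rho(a)$. The elements of $1+zR$ are units, called
{\it Witt vectors}. Their torsions form a subgroup
$W_1(A,\rho)\subseteq K_1(R)$.

For Laurent polynomials, the work of Bass, Heller and Swan \cite{BHS}, Bass
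\cite{Bass}, Farrell and Hsiang \cite{FH} and Siebenmann \cite{Sie} gives
$$K_1(A_\rho[z,z^{-1}])~\cong~K_1(A,\rho)\oplus\Nil(A,\rho)\oplus\Nil(A,\rho^{-1})~.$$
Here $K_1(A,\rho)$ is built from twisted automorphisms $\phi$ of finitely
generated (f.g.) projective $A$-modules, and the other two groups from twisted
nilpotent endomorphisms $\nu$; see Section \ref{s:class}. On passing to $S$,
Witt vectors take the place of one of the nilpotent class groups.

\begin{main}[Pajitnov and Ranicki \cite{PR}]
For every $A$ and $\rho$, the homomorphism
$$\begin{array}{c}
C~:~K_1(A,\rho)\oplus W_1(A,\rho)\oplus\Nil(A,\rho^{-1})\to K_1(A_\rho((z)))~;\\[1ex]
([P,\phi],\,\tau(w),\,[Q,\nu])\mapsto\tau(z\phi)+\tau(w)+\tau(1-z^{-1}\nu)
\end{array}$$
is an isomorphism.
\end{main}

We know of two earlier approaches. For $\rho=1$, Ranicki \cite[Chapter 14]{Ran}
deduced the splitting from the $K$-theory of localization-completion squares,
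and it is indicated in \cite{PR} that this method extends to all $\rho$. The
proof written out in \cite{PR} constructs $C^{-1}$ from the isomorphism torsion
of a chain equivalence between two resolutions of a cokernel. Its well-definedness
is checked by comparing mapping cones, and part of the remaining verification is
referred to the Laurent polynomial theorem. Sheiham \cite{She} later determined
the group $W_1(A,\rho)$ itself.

The proof below uses only the definition of $K_1$ and the formal properties of
torsion. The idea is to obtain the splitting from a factorization of matrices.
An automorphism $U$ which admits division with constant remainder is uniquely a
product
$$U~=~(1-z^{-1}\nu)(z\phi)w~,$$
so its three components can be read off. Every automorphism $\alpha$ divisible by
$z$ is the corner of such a
$U=\left(\begin{smallmatrix}\alpha&s\\0&1\end{smallmatrix}\right)$.
One matrix identity shows that the components do not depend on the border $s$.
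A second shows that they add under composition, and also gives stability and the
values on generators. Since $(1-z^{-1}\nu)(z\phi)=z\phi-\nu\phi$, the
factorization is a linearization up to a Witt factor. It stands in for Higman
linearization, whose absence over $S$ is pointed out in \cite{PR}.

We also recover the consequence applied to gradient flows in \cite{Paj2}.

\begin{coro}
The map $W_1(A,\rho)\to K_1(A_\rho((z)))$ has a left inverse which annihilates
both $\tau(z)$ and the image of $K_1(A)$.
\end{coro}

\subsection*{Sources}
The closest earlier work is \cite{PR}. The map $C$ is taken from there, and our
factor $(z\phi)w$ plays the part of the isomorphism obtained there by splitting a
mapping cone. The use of a cokernel with its nilpotent action of $z$, and the
reason that it is projective, go back to \cite{BHS,Bass}. Lemma \ref{l:witt} is
due to Pajitnov \cite{Paj1}. The identity in Proposition \ref{p:product} is a
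form of Higman's trick \cite{Hig}. In analysis, preparation theorems for matrix
functions were proved by Dencker \cite{Den}, and linearization after adjoining an
identity block by Gohberg, Kaashoek and Lay \cite{GKL}. For commutative $A$, the
units of $A((z))$ have a similar factorization, due to Contou-Carr\`ere \cite{CC}.
The contribution of this note is the construction of $C^{-1}$ from bordered
Weierstrass factorizations.

\section{Torsion and class groups}
\label{s:class}

Modules are left modules, and block matrices of morphisms act on columns.

For a ring $\Lambda$, the group $K_1(\Lambda)$ is the abelianization of
$\varinjlim\Aut(\Lambda^n)$, the limit being taken along $f\mapsto f\oplus1$. An
automorphism $f$ of a f.g.\ projective $\Lambda$-module $M$ has a {\it torsion}
$\tau_\Lambda(f)\in K_1(\Lambda)$, the class of $f\oplus1$ on
$M\oplus M'\cong\Lambda^n$. Torsion is natural in $\Lambda$ and satisfies
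$$\tau(gf)=\tau(g)+\tau(f)~,\quad\tau(hfh^{-1})=\tau(f)~,\quad
\tau\begin{pmatrix}f&e\\0&f'\end{pmatrix}=\tau(f)+\tau(f')$$
for automorphisms $f,f',g$, isomorphisms $h$ and morphisms $e$ \cite{Bass}. These
are the only facts we quote. From now on $\tau$ without a subscript means $\tau_S$.

The letters $F,G,P,Q$ always denote f.g.\ projective $A$-modules. A
{\it $\rho^j$-morphism} is an additive map $f$ with $f(ax)=\rho^j(a)f(x)$.

\begin{defi}\label{d:groups}
(i) The abelian group $K_1(A,\rho)$ is generated by the classes $[P,\phi]$ of pairs
in which $\phi$ is a $\rho$-automorphism of $P$. The relations are additivity on
short exact sequences of pairs, and $[P,\phi]=[P',\phi']$ whenever
$\tau_A(h^{-1}\phi'^{-1}h\phi)=0$ for some $A$-module isomorphism $h:P\to P'$.\\
(ii) The abelian group $\Nil(A,\rho^{-1})$ is generated by the classes $[P,\nu]$ of
pairs in which $\nu$ is a nilpotent $\rho^{-1}$-endomorphism of $P$. The relations
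are additivity on short exact sequences of pairs, and $[P,0]=0$.
\end{defi}

Short exact sequences of projective modules split. Additivity therefore says that
isomorphic pairs have equal classes, and that the class of a block triangular map
is the sum of the classes of its diagonal blocks. The second relation in (i) gives
\begin{equation}\label{e:rel}
[P,\phi g]~=~[P,\phi]\qquad\text{if } g\in\Aut_A(P)\text{ and }\tau_A(g)=0~.
\end{equation}
We abbreviate
$$\Gamma~=~K_1(A,\rho)\oplus W_1(A,\rho)\oplus\Nil(A,\rho^{-1})~.$$

\section{The proof of the Main Theorem}
\label{s:main}

Notation is fixed in \ref{su:series}. We define a $\Gamma$-valued invariant of
distinguished automorphisms in \ref{su:prep}, extend it by means of borders in
\ref{su:border}, and show in \ref{su:novikov} that it inverts $C$.

\subsection{Modules and series}
\label{su:series}

Put
$$P\subseteq P[[z]]=R\otimes_AP\subseteq P((z))=S\otimes_AP~.$$
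The elements of $P((z))$ are the Laurent series $\sum z^kx_k$ with $x_k\in P$. An
$S$-module morphism $f:P((z))\to Q((z))$ is the same thing as an $A$-module
morphism $P\to Q((z))$. It is therefore a Laurent series $f=\sum z^jf_j$ of
$\rho^j$-morphisms $f_j:P\to Q$, acting by
$$f\Big(\sum_kz^kx_k\Big)~=~\sum_{j,k}z^{j+k}f_j(x_k)~.$$
Morphisms compose like ordinary series: $(z^ig)(z^jf)=z^{i+j}gf$.

We say that $f$ has {\it order $\geq m$} if $f_j=0$ for $j<m$, or equivalently if
$f(P[[z]])\subseteq z^mQ[[z]]$. Morphisms of order $\geq0$ are called
{\it integral}; they are the $R$-module morphisms $P[[z]]\to Q[[z]]$. An $A$-module
morphism $P\to Q$ is regarded as a constant series. On $A^n((z))=S^n$ we have the
automorphism
$$t~=~z\theta~,\qquad\theta(a_1,\dots,a_n)~=~(\rho(a_1),\dots,\rho(a_n))~,$$
whose matrix is $z$ times the identity.

An integral endomorphism $w$ of $P((z))$ with $w_0=1$ has the integral inverse
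$\sum_{k\geq0}(1-w)^k$. We call it a {\it Witt automorphism}.

\begin{lemm}\label{l:witt}
If $w$ is a Witt automorphism then $\tau_R(w)\in W_1(A,\rho)$.
\end{lemm}

\begin{proof}
After adding an identity map, $w$ is a matrix over $R$ congruent to $1$ modulo
$z$. Its diagonal entries are units, and clearing the entries below one of them by
elementary operations preserves the congruence. So $w$ reduces to a triangular
matrix with Witt vectors on the diagonal.
\end{proof}

The automorphisms in the definition of $C$ have inverses $z^{-1}\phi^{-1}$ and
$\sum_{i\geq0}z^{-i}\nu^i$. Their torsions respect the relations of Definition
\ref{d:groups}, because $\tau$ is additive on triangular matrices and
$\tau(z\phi)-\tau(z\phi')=\tau(h^{-1}\phi'^{-1}h\phi)$. Thus
$C:\Gamma\to K_1(S)$ is well defined.

\subsection{Distinguished automorphisms}
\label{su:prep}

\begin{defi}
An automorphism $U$ of $Q((z))$ is {\it distinguished} if it is integral and
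$$Q[[z]]~=~Q\oplus U(Q[[z]])$$
as $A$-modules. The projection $\pi_U:Q[[z]]\to Q$ is the {\it remainder} on
division by $U$.
\end{defi}

\begin{prop}[Preparation]\label{p:prep}
An automorphism $U$ of $Q((z))$ is distinguished if and only if
\begin{equation}\label{e:prep}
U~=~(1-z^{-1}\nu)(z\phi)w
\end{equation}
with $\nu$ a nilpotent $\rho^{-1}$-endomorphism of $Q$, $\phi$ a
$\rho$-automorphism of $Q$, and $w$ a Witt automorphism. The factors are unique, and
\begin{equation}\label{e:nu}
\nu(x)~=~\pi_U(zx)\qquad(x\in Q)~.
\end{equation}
\end{prop}

\begin{proof}
For any nilpotent $\rho^{-1}$-endomorphism $\nu$ of $Q$ put $D=1-z^{-1}\nu$ and
$$e_\nu~:~Q[[z]]\to Q~;~\sum_jz^jy_j\mapsto\sum_j\nu^j(y_j)~.$$
If $y\in Q[[z]]$ and $m\geq0$, the coefficient of $z^{-m}$ in $D^{-1}y$ is
$\nu^m(e_\nu(y))$. Hence $D^{-1}y\in zQ[[z]]$ exactly when $e_\nu(y)=0$. As $D$ has
order $\geq-1$, this proves
\begin{equation}\label{e:ker}
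D(zQ[[z]])~=~\ker e_\nu~.
\end{equation}

Suppose that \eqref{e:prep} holds. Then $U(Q[[z]])=D(zQ[[z]])=\ker e_\nu$. Since
$e_\nu$ is the identity on $Q$, $U$ is distinguished and $\pi_U=e_\nu$. This gives
\eqref{e:nu}, so $U$ determines $\nu$. It then determines $\phi$, as the
coefficient of $z$ in $D^{-1}U$, and finally $w$.

Conversely, let $U$ be distinguished and define a $\rho^{-1}$-endomorphism $\nu$ by
\eqref{e:nu}. The kernel $U(Q[[z]])$ of $\pi_U$ is stable under $z$, so
$\pi_U(zy)=\nu\pi_U(y)$ for all $y\in Q[[z]]$. This kernel contains $z^mQ[[z]]$ if
$U^{-1}$ has order $\geq-m$. It follows that $\nu^m=0$ and $\pi_U=e_\nu$. By
\eqref{e:ker}, the automorphism $D^{-1}U$ maps $Q[[z]]$ onto $zQ[[z]]$. So it has
order $\geq1$ and its inverse has order $\geq-1$. Its coefficient $\phi$ of $z$ is
therefore invertible, and $w=(z\phi)^{-1}D^{-1}U$ is a Witt automorphism.
\end{proof}

For $U$ as in \eqref{e:prep} we set, using Lemma \ref{l:witt},
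$$\chi(U)~=~([Q,\phi],\,\tau_R(w),\,[Q,\nu])\in\Gamma~.$$
By construction $C\chi(U)=\tau(U)$.

\begin{lemm}\label{l:chi}
Let $U,U',U''$ be distinguished, with $U$ acting on $Q((z))$. The automorphisms in
{\rm(i)--(iii)} are then distinguished, and $\chi$ has the following properties.\\
{\rm(i)} $\chi(gUg^{-1})=\chi(U)$ for every $A$-module isomorphism $g:Q\to Q'$.\\
{\rm(ii)} $\chi(Uu)=\chi(U)$ for every $u\in\Aut_R(Q[[z]])$ with $\tau_R(u)=0$.\\
{\rm(iii)} $\chi\left(\begin{smallmatrix}U'&e\\0&U''\end{smallmatrix}\right)
=\chi(U')+\chi(U'')$ for every integral $e$.\\
{\rm(iv)} The values of $\chi$ generate $\Gamma$.
\end{lemm}

\begin{proof}
(i) Conjugate each factor of \eqref{e:prep}.

(ii) The constant term $u_0$ is an automorphism of $Q$, and applying the
augmentation $R\to A$ gives $\tau_A(u_0)=0$. Now
$$Uu~=~(1-z^{-1}\nu)(z\phi u_0)(u_0^{-1}wu)$$
has the form \eqref{e:prep}. We have $\tau_R(u_0^{-1}wu)=\tau_R(w)$, and
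$[Q,\phi u_0]=[Q,\phi]$ by \eqref{e:rel}.

(iii) Call the triangular automorphism $V$. Dividing a power series $y=(y',y'')$ by
$V$ means solving
$$y''~=~r''+U''q''~,\qquad y'-eq''~=~r'+U'q'$$
for constants $r',r''$ and power series $q',q''$. Taken in this order, the
equations have unique solutions. So $V$ is distinguished, and $\pi_V$ is upper
triangular with diagonal blocks $\pi_{U'},\pi_{U''}$. By \eqref{e:nu}, the map
$\nu$ of $V$ is upper triangular with diagonal blocks those of $U',U''$. The same
then holds in turn for $D^{-1}V$, $\phi$ and $w$. Each component of $\chi$ is
additive on triangular maps.

(iv) For a Witt vector $w$ and a pair $(A^n,\nu)$ we have
$$\chi(tw)-\chi(t)=(0,\tau_R(w),0)~,\qquad
\chi((1-z^{-1}\nu)t)-\chi(t)=(0,0,[A^n,\nu])~.$$
Every $[P,\nu]$ equals $[P\oplus P',\nu\oplus0]$ with $P\oplus P'$ free. Finally
$\chi(z\phi)=([Q,\phi],0,0)$.
\end{proof}

\subsection{Bordered automorphisms}
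\label{su:border}

\begin{defi}
A {\it border} of an automorphism $\alpha$ of $F((z))$ is a morphism
$s:P((z))\to F((z))$, for some $P$, such that the automorphism
$$U_s~=~\begin{pmatrix}\alpha&s\\0&1\end{pmatrix}$$
of $(F\oplus P)((z))$ is distinguished. If a border exists, $\alpha$ is
{\it admissible}.
\end{defi}

For example, if $A\neq0$ then $t^2$ is not distinguished, but it has the border $t$:
$$\begin{pmatrix}t^2&t\\0&1\end{pmatrix}~=~
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}0&t\\-t&0\end{pmatrix}
\begin{pmatrix}1&0\\t&1\end{pmatrix}~.$$

\begin{prop}\label{p:border}
{\rm(i)} Every automorphism $\alpha$ of $F((z))$ of order $\geq1$ is admissible.\\
{\rm(ii)} For admissible $\alpha$, the element $b(\alpha)=\chi(U_s)\in\Gamma$ is
independent of the border $s$.
\end{prop}

\begin{proof}
Let $\alpha$ and $s$ be integral, and write $L=\alpha(F[[z]])$. The surjection
$$(F\oplus P)[[z]]\to F[[z]]/L~;~(x,y)\mapsto[x-s(y)]$$
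has kernel $U_s((F\oplus P)[[z]])$. So $s$ is a border if and only if this
surjection restricts to a bijection on $F\oplus P$. That is,
\begin{equation}\label{e:border}
s\text{ is a border}\iff s|_P\text{ is injective and }F[[z]]=F\oplus s(P)\oplus L~.
\end{equation}

(i) Put $F_-=\bigoplus_{j<0}z^jF$. Applying $\alpha$ to $F((z))=F_-\oplus F[[z]]$
gives $F((z))=\alpha(F_-)\oplus L$ as $A$-modules. Since $L\subseteq zF[[z]]$, it
follows that
$$zF[[z]]~=~P\oplus L~,\qquad\text{where }P=zF[[z]]\cap\alpha(F_-)~.$$
For large $m$ we have $z^mF[[z]]\subseteq L$. Hence $P$ is isomorphic to a direct
summand of $zF[[z]]/z^mF[[z]]\cong\bigoplus_{0<j<m}z^jF$, and so is f.g.\
projective. By \eqref{e:border}, the inclusion $P\to F[[z]]$ extends to a border.

(ii) Let $s,s'$ be borders, defined on $P((z))$ and $P'((z))$. By \eqref{e:border}
they induce isomorphisms of $P$ and $P'$ with $F[[z]]/(F\oplus L)$. By Lemma
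\ref{l:chi}(i) we may assume that $P=P'$ and that these isomorphisms agree. Then
$s'-s$ maps $P$ into $F\oplus L$. As $\alpha$ is injective, $s'=s+c+\alpha v$ with
$c$ constant and $v$ integral. Thus
$$U_{s'}~=~gU_su~,\qquad g=\begin{pmatrix}1&c\\0&1\end{pmatrix}~,\quad
u=\begin{pmatrix}1&v\\0&1\end{pmatrix}~.$$
Since $g$ is constant and $\tau_R(ug)=0$, Lemma \ref{l:chi}(i),(ii) gives
$$\chi(U_{s'})~=~\chi(g^{-1}U_{s'}g)~=~\chi(U_sug)~=~\chi(U_s)~.\qedhere$$
\end{proof}

Like $\chi$, the invariant $b$ is unchanged under conjugation by $A$-module
isomorphisms. For admissible $\alpha$ and distinguished $U$ we have
\begin{equation}\label{e:b}
Cb(\alpha)~=~\tau(\alpha)~,\qquad b(U)~=~\chi(U)~,
\end{equation}
the first because $\tau(U_s)=\tau(\alpha)$, the second by taking $P=0$.

\begin{prop}\label{p:product}
Let $F=G\oplus G'$, and let $\alpha$ and $\beta$ be admissible automorphisms of
$F((z))$ and $G((z))$ respectively. Then $\alpha(\beta\oplus1)$ is admissible, and
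$$b(\alpha(\beta\oplus1))~=~b(\alpha)+b(\beta)~.$$
\end{prop}

\begin{proof}
Choose borders $s$ of $\alpha$ and $s'$ of $\beta$, defined on $P((z))$ and
$P'((z))$. Let $i:G\to F$ and $p:F\to G$ be the inclusion and the projection. On
$(F\oplus G\oplus P\oplus P')((z))$ we have
$$\begin{pmatrix}\alpha&0&s&0\\-p&\beta&0&s'\\0&0&1&0\\0&0&0&1\end{pmatrix}
\begin{pmatrix}\beta\oplus1&-i&0&is'\\p&0&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix}
=\begin{pmatrix}\alpha(\beta\oplus1)&-\alpha i&s&\alpha is'\\
0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.$$

With the summands grouped as $(G\oplus P')\oplus(F\oplus P)$, the first matrix is
upper triangular, and its diagonal blocks are the bordered matrices of $\beta$ and
$\alpha$. By Lemma \ref{l:chi}(iii) it is distinguished, with invariant
$b(\alpha)+b(\beta)$.

The second matrix is integral and block upper triangular. Its lower diagonal block
is the identity, and its upper one is the direct sum of the identity of $G'$ and
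$$\begin{pmatrix}\beta&-1\\1&0\end{pmatrix}~=~
\begin{pmatrix}1&\beta-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}~.$$
So it is invertible over $R$, with $\tau_R=0$.

By Lemma \ref{l:chi}(ii) the product is distinguished, with invariant
$b(\alpha)+b(\beta)$. It is a bordered matrix of $\alpha(\beta\oplus1)$, with border
$(-\alpha i~~s~~\alpha is')$.
\end{proof}

\subsection{The Whitehead group of $A_\rho((z))$}
\label{su:novikov}

\begin{proof}[Proof of the Main Theorem]
Let $\gamma\in\Aut(S^n)$. By Proposition \ref{p:border}(i), $t^k\gamma t^l$ is
admissible for all $k,l\geq0$ with $k+l$ large enough. In particular the admissible
automorphisms, which include $t$, generate $\Aut(S^n)$. For any $k,l\geq0$ such that
$t^k\gamma t^l$ is admissible, put
$$B_n(\gamma)~=~b(t^k\gamma t^l)-(k+l)\,b(t)\in\Gamma~.$$
By Proposition \ref{p:product} with $G=F$, increasing $k$ or $l$ by one preserves
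both admissibility and the value. So $B_n$ is well defined. It is a homomorphism,
since for large $m$
$$B_n(\gamma\gamma')~=~b(t^m\gamma\cdot\gamma't^m)-2m\,b(t)
~=~B_n(\gamma)+B_n(\gamma')~.$$

If $\beta$ is an admissible automorphism of $G((z))$ and $A^n=G\oplus G'$, then
Proposition \ref{p:product} with $\alpha=t$ gives
\begin{equation}\label{e:B}
B_n(\beta\oplus1)~=~b(t(\beta\oplus1))-b(t)~=~b(\beta)~.
\end{equation}
Hence $B_{n+1}(\gamma\oplus1)=B_n(\gamma)$ for admissible $\gamma\in\Aut(S^n)$, and
therefore for all $\gamma$. As $\Gamma$ is abelian, the $B_n$ induce a homomorphism
$$B~:~K_1(S)\to\Gamma~.$$
By \eqref{e:B}, $B\tau(\beta)=b(\beta)$ for every admissible $\beta$. Together with
\eqref{e:b} this gives
$$CB\tau(\beta)~=~\tau(\beta)~,\qquad BC\chi(U)~=~B\tau(U)~=~\chi(U)$$
for admissible $\beta$ and distinguished $U$. The elements $\tau(\beta)$ generate
$K_1(S)$, and the elements $\chi(U)$ generate $\Gamma$ by Lemma \ref{l:chi}(iv).
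Thus $B=C^{-1}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The second component of $B$ is a left inverse, and it vanishes on
$C(K_1(A,\rho))$. This subgroup contains $\tau(z)=C[A,\theta]$. It also contains
$\tau(g)=C([A^n,\theta g]-[A^n,\theta])$ for every $g\in\Aut_A(A^n)$.
\end{proof}

\begin{rema}
Completeness of $R$ is used only in \ref{su:series}, to invert Witt automorphisms and
to identify their torsions. Replace $R,S$ by $A_\rho[z],A_\rho[z,z^{-1}]$, and take
the Witt automorphisms to be the automorphisms over $A_\rho[z]$ with constant term
$1$. The same proof then gives the Laurent polynomial theorem in the form
$$K_1(A_\rho[z,z^{-1}])~\cong~K_1(A,\rho)\oplus
\ker\big(K_1(A_\rho[z])\to K_1(A)\big)\oplus\Nil(A,\rho^{-1})~.$$
\end{rema}

\end{document}
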